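\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Signatures of singular dihedral covers from cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kjuchukova computed the signature of an irregular dihedral cover of a closed oriented four-manifold whose branching surface has a cone point. We give a simpler proof of her theorem. Over the cone point we fill in the \emph{regular} cover with two copies of a cyclic cover of the four-ball. This produces a closed manifold with a dihedral action, and a linear relation among the signatures of its quotients reduces the theorem to Hirzebruch's formula for cyclic covers. The argument needs neither a resolution of the branching set nor a signature theorem for irregular covers.
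\end{abstract}

\maketitle

\section{Introduction}

Branched covers have served as presentations of manifolds since the work of Alexander~\cite{Al}. In dimension four, a basic problem is to read off the signature of a cover from its branching set. For smooth branching sets this was solved by Hirzebruch~\cite{Hi} in the cyclic case and by Viro~\cite{Vi84} in general. Kjuchukova~\cite{Kj} allowed the branching surface of an irregular dihedral cover to have a cone point, and found the resulting correction term $\Xi_p$. Geske, Kjuchukova and Shaneson~\cite{GKS} carried her argument over to topological four-manifolds and to singular covering spaces, and derived from $\Xi_p$ an obstruction to a knot being homotopy ribbon.

The purpose of this note is to simplify the proof of Kjuchukova's theorem. We first fix terminology. Let $p$ be odd and write
\[
D_p=\langle r,s \mid r^p=s^2=1,\ srs=r^{-1}\rangle .
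\]

\begin{defn}
Let $B$ be a surface in a four-manifold $X$, or a knot in $X=S^3$. Let $\phi:\pi_1(X-B)\to D_p$ be a surjection taking meridians to reflections. The branched cover $\widetilde Y\to X$ determined by $\ker\phi$ is a \emph{regular dihedral cover}. The $p$-fold cover $f:Y=\widetilde Y/\langle s\rangle\to X$ is the associated \emph{irregular dihedral cover}.
\end{defn}

\begin{defn}
A point $z$ of a surface $B\subset X$ is a \emph{singularity of type $\alpha$} if it has a closed ball neighborhood $D_z$ for which $(D_z,B\cap D_z)$ is the cone on $(S^3,\alpha)$, with vertex $z$. The singularity is \emph{normal} for $f$ if $f^{-1}(z)$ is one point.
\end{defn}

\begin{defn}
Let $V$ be a Seifert surface for $\alpha$, with symmetrized Seifert form
\[
L_V(x,y)=\lk(x^+,y)+\lk(x^-,y),
\]
where $x^\pm$ are the two push-offs of $x$ from $V$. A \emph{mod $p$ characteristic knot} for $\alpha$ is a simple closed curve $\beta$ in the interior of $V$ which is primitive in $H_1(V;\mathbb Z)$ and satisfies $L_V(x,\beta)\equiv0 \pmod p$ for all $x\in H_1(V;\mathbb Z)$.
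\end{defn}

From such a curve, Cappell and Shaneson~\cite{CS84} build an irregular dihedral cover $M(\alpha,\beta)$ of $(S^3,\alpha)$, and a cobordism $W(\alpha,\beta)$ from it to the $p$-fold cyclic branched cover of $(S^3,\beta)$. Both are defined in Section~\ref{sec:construction}. The knot $\beta$ \emph{corresponds} to a given cover $M$ of $(S^3,\alpha)$ if $M(\alpha,\beta)$ and $M$ are isomorphic as branched covers.

Our conventions are as follows. The sphere containing $\alpha$ is oriented as $\partial D_z$, and all covering maps preserve orientation. We write $\chi$ for the Euler characteristic, $\sigma$ for the signature, and $e$ for the normal Euler number of a closed smooth surface. For the singular surface $B$, we let $e(B)$ be the normal Euler number of the surface obtained by replacing the cone $B\cap D_z$ with a Seifert surface for $\alpha$. This agrees with the definition in~\cite{Kj}, and equals $[B]\cdot[B]$ when $B$ is orientable. Finally, $\zeta$ is a primitive $p$-th root of unity, and $\sigma_\omega(\beta)$ is the Tristram--Levine signature, that is, the signature of $(1-\omega)A+(1-\bar\omega)A^T$ for a Seifert matrix $A$ of $\beta$.

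\begin{thm}[{Kjuchukova~\cite[Theorem 1.4]{Kj}}]\label{thm:main}
Let $p$ be an odd prime, and let $f:Y\to X$ be a $p$-fold irregular dihedral cover of closed oriented PL four-manifolds. Suppose that its branching set $B$ is a closed connected surface, PL and locally flat apart from one normal singularity $z$ of type $\alpha$. Then $M=f^{-1}(\partial D_z)$ is a $p$-fold irregular dihedral cover of $(S^3,\alpha)$, and $M\cong S^3$. Moreover,
\begin{equation}\label{eq:chi}
\chi(Y)=p\chi(X)-\frac{p-1}{2}\chi(B)-\frac{p-1}{2},
\end{equation}
and, for every mod $p$ characteristic knot $\beta\subset V$ corresponding to $M$,
\begin{equation}\label{eq:sigma}
\sigma(Y)=p\sigma(X)-\frac{p-1}{4}e(B)-\Xi_p(\alpha),
\end{equation}
where
\begin{equation}\label{eq:xi}
\Xi_p(\alpha)=\frac{p^2-1}{6p}L_V(\beta,\beta)+\sigma(W(\alpha,\beta))+\sum_{i=1}^{p-1}\sigma_{\zeta^i}(\beta).
\end{equation}
\end{thm}

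The difficulty lies in Equation~\eqref{eq:sigma}. The only earlier proof known to us is that of~\cite{Kj}, which is also the one used in~\cite{GKS}. It replaces $f^{-1}(D_z)$ by the union of $W(\alpha,\beta)$ and a cyclic cover $Q$ of the four-ball. The new branching set has a circle of non-manifold points. A framed neighborhood of that circle is removed from both base and cover, and the remainders are doubled along $S^1\times S^2$. Viro's theorem is then applied to the resulting irregular cover, which has two kinds of branching. Kjuchukova and Orr~\cite{KO} point out that the non-manifold points hinder the use of the $G$-signature theorem. They also show that the dihedral cover of $\alpha$ extends to a cover of the four-ball branched along a locally flat orientable surface only when $p^2$ divides $L_V(\beta,\beta)$.

Our observation is that the circle can be left in place. The regular cover is a composite of two cyclic covers, each branched along a smooth surface, and its signature determines that of the irregular cover by linear algebra.

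Several ingredients are borrowed. The filling $Q\cup W(\alpha,\beta)$, and the push-off which produces the term $L_V(\beta,\beta)$, come from~\cite{Kj}. Cappell and Shaneson~\cite{CS84} already obtain the regular cover of $(S^3,\alpha)$ from the cyclic cover of $(S^3,\beta)$. Our Proposition~\ref{prop:filling} is a four-dimensional form of their construction, modeled on the familiar description of a double branched cover of the four-ball as a union of two balls~\cite{AK}. Lemma~\ref{lem:brauer} is the classical Brauer relation for $D_p$; see~\cite{Ba}, and see~\cite{BP} for its use on quotients of manifolds. Litherland's preprint~\cite{Li} on Casson--Gordon invariants, which we have not seen, may contain related constructions. No result of~\cite{Kj} or~\cite{GKS} is used below.

Section~\ref{sec:construction} constructs the filling of the regular cover, and Section~\ref{sec:signatures} proves Theorem~\ref{thm:main}. PL four-manifolds and their locally flat PL surfaces can be smoothed, and we smooth them, and round corners, without further comment.

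\section{Constructing the regular cover}\label{sec:construction}

We start with the objects of~\cite{CS84}. Fix a mod $p$ characteristic knot $\beta\subset V$. Let $\pi:Q\to D^4$ be the $p$-fold cyclic cover branched along a pushed-in Seifert surface $V'$ for $\beta$, and let $\tau$ generate its deck group. The boundary $\Sigma=\partial Q$ is the $p$-fold cyclic branched cover of $(S^3,\beta)$. Thicken $V=V\times\{0\}$ to
\[
U=V\times[-1,1]\subset S^3,
\]
let $h:U\to U$ be the reflection $h(v,t)=(v,-t)$, and put $J=\pi^{-1}(U)\subset\Sigma$. The following lemma is due to Cappell and Shaneson. We include its short proof, since this is where the congruence satisfied by $\beta$ enters.

\begin{lem}\label{lem:lift}
The reflection $h$ lifts to an involution $\bar h$ of $J$ with $\bar h\tau=\tau^{-1}\bar h$.
\end{lem}

\begin{proof}
Over $U-\beta$, the cover is classified by $\lambda=\lk(\,\cdot\,,\beta)\bmod p$. The group $H_1(U-\beta;\mathbb Z)$ is generated by a meridian $\mu$ of $\beta$ and the curves $x^+=x\times\{1\}$, for $x\subset V$. We have $h_*\mu=-\mu$ and $h_*x^+=x^-$, while
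\[
\lambda(x^+)+\lambda(x^-)\equiv L_V(x,\beta)\equiv0\pmod p.
\]
Thus $\lambda h_*=-\lambda$. Hence $h$ has a lift $\bar h$ fixing any chosen point over $V-\beta$, and $\bar h$ conjugates $\tau$ to $\tau^{-1}$. The deck transformation $\bar h^2$ fixes an unbranched point, so it is the identity.
\end{proof}

The Cappell--Shaneson cobordism and cover are, by definition,
\[
W(\alpha,\beta)=(\Sigma\times[0,1])\big/\bigl((x,1)\sim(\bar hx,1),\ x\in J\bigr),
\qquad
M(\alpha,\beta)=(\Sigma-J^\circ)/\bar h .
\]
The covering map $M(\alpha,\beta)\to(S^3-U^\circ)/h=S^3$ is induced by $\pi$. We orient $W(\alpha,\beta)$ so that its boundary is $M(\alpha,\beta)\sqcup-\Sigma$. The choice of lift is immaterial: since $p$ is odd, all the lifts $\tau^k\bar h$ are conjugate under powers of $\tau$.

\begin{prop}\label{prop:filling}
There is a compact oriented four-manifold $\widetilde Z$ with an orientation-preserving action of $D_p$ such that:
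\begin{enumerate}
\item[(a)] $\widetilde Z/\langle s\rangle\cong Q\cup_\Sigma W(\alpha,\beta)$;
\item[(b)] $\widetilde Z/D_p\cong D^4$, and $\widehat Z=\widetilde Z/\langle r\rangle$ is the double cover of this ball branched along a pushed-in copy of $V$;
\item[(c)] $\widetilde Z\to\widehat Z$ is a $p$-fold cyclic cover branched along a closed orientable smooth surface $F$ in the interior of $\widehat Z$, and $e(F)=L_V(\beta,\beta)$;
\item[(d)] $\partial\widetilde Z\to S^3$ is a $D_p$-cover branched along $\alpha$, whose quotient by $\langle s\rangle$ is $M(\alpha,\beta)\to S^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Glue two copies of $Q$ along $J$:
\[
\widetilde Z=(Q\times\{0,1\})\big/\bigl((x,0)\sim(\bar hx,1),\ x\in J\bigr).
\]
Since $\bar h$ reverses the orientation of $J$, the given orientations of the two copies fit together. Set
\[
s(x,i)=(x,1-i),\qquad r(x,0)=(\tau x,0),\qquad r(x,1)=(\tau^{-1}x,1).
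\]
These maps respect the gluing because $\bar h^2=1$ and $\bar h\tau=\tau^{-1}\bar h$. They preserve orientation and satisfy the relations of $D_p$.

(a) The quotient by $s$ is $Q/(x\sim\bar hx,\ x\in J)$. Splitting a boundary collar off $Q$ exhibits this space as $Q\cup_\Sigma W(\alpha,\beta)$.

(b) The quotient by $r$ is
\[
\widehat Z=(D^4\times\{0,1\})\big/\bigl((u,0)\sim(hu,1),\ u\in U\bigr),
\]
on which $s$ exchanges the two balls, with fixed set $V$. This is the standard model of the double branched cover~\cite{AK}. Indeed, push the interior of $V$ into a four-ball and cut along the trace of the isotopy. The result is again a ball, the two sides of the cut form $U$, and regluing them is the identification $u\sim hu$.

(c) In each ball the branching set of $\widetilde Z\to\widehat Z$ is $V'$, which we take to be a product in a collar of $S^3$. As $h$ fixes $\beta=\partial V'$ pointwise, the two copies form a closed smooth surface $F=V'\cup_\beta(-V')$. Let $\beta'$ be a parallel copy of $\beta$ in $V$, and let $V''$ be a transverse push-off of $V'$ with boundary $\beta'$. Since $h$ also fixes $\beta'$, the two copies of $V''$ form a push-off of $F$. Each ball contributes $V'\cdot V''=(-V')\cdot(-V'')=\lk(\beta',\beta)$ to $e(F)$. In the complement of $\beta$, the curve $\beta'$ is isotopic to both $\beta^+$ and $\beta^-$. Therefore $e(F)=2\lk(\beta',\beta)=L_V(\beta,\beta)$.

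(d) By (b) and (c), the cover $\partial\widetilde Z\to\partial\widehat Z$ is unbranched and $\partial\widehat Z\to S^3$ is the double cover branched along $\alpha$. So $D_p$ acts freely over $S^3-\alpha$. Finally, $\partial\widetilde Z$ consists of two copies of $\Sigma-J^\circ$ glued by $\bar h$, and its quotient by $s$ is $(\Sigma-J^\circ)/\bar h$.
\end{proof}

\section{Signatures of dihedral quotients}\label{sec:signatures}

We will close up the regular cover with $\widetilde Z$ and compare the signatures of its quotients. Three classical facts about signatures are needed.

The first is Novikov additivity: the signature adds when compact oriented four-manifolds are glued along whole boundary components~\cite[\S7]{AS}.

The second is Hirzebruch's formula~\cite{Hi}, \cite[\S6]{AS}. Let $\widetilde P\to P$ be an $n$-fold cyclic cover of closed oriented smooth four-manifolds, branched along a closed smooth surface $S\subset P$ each of whose meridians maps to a generator of the deck group. Assume that $S$ is orientable if $n>2$. Then
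\begin{equation}\label{eq:hirz}
\sigma(\widetilde P)=n\,\sigma(P)-\frac{n^2-1}{3n}\,e(S).
\end{equation}
For $n=2$, where $S$ may be non-orientable, see also~\cite{JO}.

The third is the signature of the cyclic cover of $D^4$ branched along a pushed-in Seifert surface~\cite{Vi73}, \cite[Theorem 5]{CS75}:
\begin{equation}\label{eq:TL}
\sigma(Q)=\sum_{i=1}^{p-1}\sigma_{\zeta^i}(\beta).
\end{equation}

The passage from cyclic to irregular covers is made by the next lemma.

\begin{lem}\label{lem:brauer}
Let $D_p$ act effectively on a closed connected oriented four-manifold $N$, preserving orientation. Suppose that the quotients below are manifolds, and give them the induced orientations. Then
\[
\sigma(N)-\sigma(N/\langle r\rangle)=2\bigl(\sigma(N/\langle s\rangle)-\sigma(N/D_p)\bigr).
\]
\end{lem}

\begin{proof}
Diagonalize the intersection form with respect to a $D_p$-invariant inner product. This splits $H^2(N;\mathbb R)$ into orthogonal invariant subspaces $H_+$ and $H_-$, on which the form is positive and negative definite, respectively. For $G\le D_p$, pull-back identifies $H^2(N/G;\mathbb R)$ with $H^2(N;\mathbb R)^G$, by transfer~\cite[Chapter III]{Br}, and it multiplies the form by $|G|$. Hence $\sigma(N/G)=\dim H_+^G-\dim H_-^G$. It now suffices to show that
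\[
\dim E-\dim E^{\langle r\rangle}=2\bigl(\dim E^{\langle s\rangle}-\dim E^{D_p}\bigr)
\]
for every irreducible real representation $E$ of $D_p$. For the trivial and sign representations both sides are $0$. Every other $E$ is a plane on which $r$ is a non-trivial rotation and $s$ is a reflection, and then both sides are $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $f^{-1}(D_z)$ is the union of the cones on the components of $M$, so $M$ is connected by normality. Thus the image of $\pi_1(\partial D_z-\alpha)$ under the monodromy $\phi$ is transitive on the $p$ sheets. This image also contains a reflection, so it is all of $D_p$, and $M$ is an irregular dihedral cover of $(S^3,\alpha)$. Triangulate $X$ with $B$ a subcomplex and $z$ a vertex, and lift the triangulation to $Y$. Then $M$ is the link of a vertex in a PL manifold, so $M\cong S^3$.\footnote{If the lifted triangulation is not assumed compatible with the PL structure of $Y$, note that a cone on $M$ which is a topological manifold forces $\pi_1(M)=1$, and apply the Poincar\'e conjecture, proved by Perelman~\cite{MT}.}

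A reflection has $\frac{p+1}{2}$ orbits on the $p$ sheets. So an open simplex has $p$ lifts if it lies in $X-B$, has $\frac{p+1}{2}$ lifts if it lies in $B-z$, and has one lift if it is $z$. Therefore
\[
\chi(Y)=p\bigl(\chi(X)-\chi(B)\bigr)+\frac{p+1}{2}\bigl(\chi(B)-1\bigr)+1,
\]
which is Equation~\eqref{eq:chi}. We prove Equation~\eqref{eq:sigma} in three steps.

\smallskip
\textit{Step 1.} We close up the regular cover. Put $X_0=X-D_z^\circ$ and $Y_0=f^{-1}(X_0)$, and let $\widetilde Y_0\to X_0$ be the regular dihedral cover, so that $Y_0=\widetilde Y_0/\langle s\rangle$. Take $\widetilde Z$ from Proposition~\ref{prop:filling}.

The $D_p$-covers $\partial\widetilde Y_0$ and $\partial\widetilde Z$ of $(S^3,\alpha)$ have quotients $M$ and $M(\alpha,\beta)$ by $\langle s\rangle$, and these are isomorphic by the choice of $\beta$. Since $D_p$ acts faithfully on the $p$ sheets, the two monodromies $\pi_1(S^3-\alpha)\to D_p$ have the same kernel. The first is onto, so they differ by an automorphism of $D_p$. Twist the action on $\widetilde Z$ by this automorphism. This does not affect Proposition~\ref{prop:filling}, because $\langle r\rangle$ is preserved and all reflections are conjugate. The two boundaries are now equivariantly isomorphic over $S^3$, and $D_p$ acts on the closed oriented manifold
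\[
N=\widetilde Y_0\cup_\partial\widetilde Z .
\]
By parts (a) and (b) of the proposition,
\[
N/D_p=X_0\cup D^4\cong X,\qquad N/\langle s\rangle=Y_0\cup_M W(\alpha,\beta)\cup_\Sigma Q .
\]
As $Y_0$ is the complement of a ball in $Y$, Novikov additivity and Equation~\eqref{eq:TL} give
\begin{equation}\label{eq:irregular}
\sigma(N/\langle s\rangle)=\sigma(Y)+\sigma(W(\alpha,\beta))+\sum_{i=1}^{p-1}\sigma_{\zeta^i}(\beta).
\end{equation}

\smallskip
\textit{Step 2.} We apply Hirzebruch's formula to the two cyclic covers
\[
N\longrightarrow\widehat X:=N/\langle r\rangle\longrightarrow X .
\]
Meridians of $B$ map to reflections, so the non-trivial stabilizers in $\widetilde Y_0$ are generated by reflections. Hence, over $X_0$, the first cover is unbranched and the second is branched along $B\cap X_0$. By Proposition~\ref{prop:filling}(b), the double cover $\widehat X\to X$ is therefore branched along the union of $B\cap X_0$ and a pushed-in copy of $V$. This is a closed smooth surface whose normal Euler number is $e(B)$ by definition. By Proposition~\ref{prop:filling}(c), the cover $N\to\widehat X$ is branched along $F$. Equation~\eqref{eq:hirz} yields
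\begin{equation}\label{eq:cyclic}
\sigma(\widehat X)=2\sigma(X)-\frac12\,e(B),
\qquad
\sigma(N)=p\,\sigma(\widehat X)-\frac{p^2-1}{3p}L_V(\beta,\beta).
\end{equation}

\smallskip
\textit{Step 3.} By Lemma~\ref{lem:brauer} and Equation~\eqref{eq:cyclic},
\begin{align*}
\sigma(N/\langle s\rangle)
&=\sigma(X)+\frac12\bigl(\sigma(N)-\sigma(\widehat X)\bigr)\\
&=\sigma(X)+\frac{p-1}{2}\,\sigma(\widehat X)-\frac{p^2-1}{6p}L_V(\beta,\beta)\\
&=p\sigma(X)-\frac{p-1}{4}\,e(B)-\frac{p^2-1}{6p}L_V(\beta,\beta).
\end{align*}
Comparing with Equation~\eqref{eq:irregular} gives Equation~\eqref{eq:sigma}.
\end{proof}

\begin{rem}
The images in $X$ of the two branching surfaces in Step~2 together form the singular branching set of~\cite{Kj}. Its circle of non-manifold points is the image of the fixed set of the whole group $D_p$. Each cyclic cover involves only one of the two surfaces, and Lemma~\ref{lem:brauer} makes no reference to fixed sets. This is why the circle never has to be removed.
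\end{rem}

\begin{rem}
The proof uses only that $p>1$ is odd, and $B$ need not be orientable. Steps 1--3 do not use $M\cong S^3$ except to replace $\sigma(Y_0)$ by $\sigma(Y)$. For an arbitrary connected $M$ they compute $\sigma(Y_0)$, which recovers the PL case of~\cite[Theorem 2]{GKS}. If $B$ has several normal singularities, one glues in a manifold $\widetilde Z$ for each of them, and their contributions add.
\end{rem}

\end{document}
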